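\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\hp}{\mathbb{HP}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nu}{\mathcal V}
\newcommand{\into}{\hookrightarrow}

\title{Topological spheres and twisted sectors with $T^3$-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a fixed point component of an effective isometric $T^3$-action on a closed, oriented, even-dimensional, positively curved manifold is homeomorphic to a sphere as soon as it is a rational sphere. We also show that closed even-dimensional positively curved orbifolds with $T^3$-symmetry have positive stringy Euler characteristic, which answers a question of Nienhaus and Wulle.
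\end{abstract}

\section{Introduction}

Hopf's conjecture that positive sectional curvature forces positive Euler characteristic in even dimensions has recently been disproved \cite{GFL,LP}, and it fails even under circle symmetry \cite{Circle}. It does hold under $T^3$-symmetry, as a consequence of the following classification.

\begin{theorem*}[Nienhaus--Wulle \cite{NW}]
Let $T^3$ act effectively and isometrically on a closed, oriented, positively curved manifold or orbifold. Then the underlying space of each fixed point component has the rational cohomology ring of a sphere, of $\cp^k$, of $\hp^k$ or of $S^2\times\hp^k$.
\end{theorem*}

The main problem left by these results is whether Hopf's conjecture holds under $T^2$-symmetry. We were not able to decide this, and the present paper falls short of that goal. It contains three refinements of the theorem above, all in rank three. The first replaces rational cohomology by homeomorphism type in the spherical case.

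\begin{maintheorem}\label{main:sphere}
Let $T^3$ act effectively and isometrically on a closed, oriented, positively curved manifold $M$ of even dimension. Every fixed point component with the rational cohomology of a sphere is homeomorphic to a sphere.
\end{maintheorem}

Call a fixed point component \emph{exceptional} if it has the rational cohomology ring of $S^2\times\hp^k$ with $k\ge1$. It is asked in \cite{NW} whether exceptional components exist. We give a partial answer.

\begin{maintheorem}\label{main:exceptional}
In the situation of Theorem \ref{main:sphere}, assume that no fixed point component is two-dimensional. Then no fixed point component is exceptional.
\end{maintheorem}

The geometric input for results of this kind is Frankel's theorem \cite{Fr} and its extension, Wilking's Connectedness Lemma \cite{Wil}. Kennard \cite{Ken} combined the latter with Steenrod operations to treat tori of logarithmic rank. Kennard, Wiemeler and Wilking \cite{KWW} obtained the first bound independent of the dimension, namely five, and Nienhaus \cite{Nie} lowered it to four. In these two papers exceptional components are excluded entirely. The passage from rational to integral spheres in even dimensions goes back to \cite[Section 3]{KWW}, where larger tori are used.

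We turn to orbifolds. Let $\Lambda_m\OO$ be the orbifold of points of $\OO$ marked with a commuting $m$-tuple of elements of the local group, up to conjugacy. Its components are called \emph{sectors}. Writing $|\cdot|$ for the underlying space, put
\[
\chi_m(\OO)=\chi(|\Lambda_m\OO|).
\]
Thus $\chi_0(\OO)=\chi(|\OO|)$, and $\chi_1(\OO)$ is the stringy Euler characteristic \cite{ALR}. Nienhaus and Wulle prove $\chi_0>0$ in even dimensions under $T^3$-symmetry. They ask whether the stringy and the Euler--Satake characteristic are positive too. Their classification cannot be applied directly to a sector, since the torus may act on it with a kernel of positive dimension. Nevertheless we have

\begin{maintheorem}\label{main:sectors}
Let $T^3$ act effectively and isometrically on a closed positively curved orbifold $\OO$, and let $m\ge0$. The rational cohomology ring of each fixed point component in $|\Lambda_m\OO|$ embeds into that of a sphere, of $\cp^k$, of $\hp^k$ or of $S^2\times\hp^k$. In particular, the underlying space of every sector has non-negative Euler characteristic.
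\end{maintheorem}

\begin{maincor}\label{main:stringy}
If in addition $\OO$ has even dimension, then $\chi_m(\OO)\ge\chi(|\OO|)>0$ for all $m$. In particular, the stringy Euler characteristic of $\OO$ is positive.
\end{maincor}

The question for the Euler--Satake characteristic remains open.

We outline the proofs. By the splitting theorem of \cite{KWW}, Theorem \ref{main:sphere} reduces to a statement about $T^2$-actions with only two weights at a fixed point component.

\begin{maintheorem}\label{main:t2}
Let $T^2$ act isometrically on a closed, oriented, positively curved manifold $M'$, and let $F$ be a fixed point component of even dimension $f\ge4$. Suppose that the nonzero weights at $F$ are $\alpha$ and $\beta$, that they form a basis of the weight lattice, and that their multiplicities satisfy $a\le b$. If the weight bundle of $\beta$ over $F$ has vanishing rational first Pontryagin class, then $F$ is homeomorphic to a sphere.
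\end{maintheorem}

The idea of comparing weights at different fixed points through an equivariant Pontryagin class, and then applying Frankel's theorem, is that of \cite{NW}. There it is used for components that are not rational spheres. We apply it in the complementary case, where it shows that $F$ is the entire fixed point set of a circle action on a larger submanifold. Berger's theorem then makes this action free away from $F$, so that one can argue with coefficients in any field. Theorem \ref{main:exceptional} adapts the first Chern class argument of \cite[Appendix A]{NW}. For Theorem \ref{main:sectors} we exhibit the given component as a fixed point component of a second orbifold, on which the torus does act with finite kernel. This is an orbifold version of the finite isotropy reduction in \cite[Section 1]{KWW}.

\section{Manifolds}

All manifolds are connected. We use the following facts about a closed positively curved manifold $M^n$.
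\begin{itemize}
\item \textbf{Frankel} \cite{Fr}. Two closed totally geodesic submanifolds whose dimensions add up to at least $n$ intersect.
\item \textbf{Connectedness Lemma} \cite[Theorem 2.1]{Wil}. If $N_1,N_2$ are closed totally geodesic submanifolds of codimensions $k_1\le k_2$, then $N_1\cap N_2\into N_2$ is $(n-k_1-k_2)$-connected.
\item \textbf{Berger} (see \cite[Section 1]{KWW}). If $n$ is even, every isometric torus action has a fixed point.
\item \textbf{Orientability} \cite[Section 1]{KWW}. If $M$ is oriented and a torus acts isometrically, then the fixed point components of its subgroups are orientable and have even codimension.
\end{itemize}

\noindent\textbf{Reduction $\Delta$:} Let $M$ be as in Theorem \ref{main:sphere} and let $F$ be a fixed point component. There is a one-dimensional subgroup $H\subset T^3$ with the following property. The component $M'$ of $M^H$ containing $F$ is orientable, and the action of $T^2=T^3/H$ on $M'$ has exactly two nonzero weights $\alpha,\beta$ at $F$, up to sign, which form a basis of the weight lattice.

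\begin{proof}
By the corollary to the $S^1$-splitting theorem \cite[Theorem F]{KWW}, every faithful representation $V$ of $T^3$ admits a one-dimensional subgroup $H$ such that $T^3/H$ acts faithfully on $V^H$ with exactly two inequivalent nontrivial irreducible summands. Apply this to the isotropy representation at a point of $F$. The two weights form a basis because the representation is faithful.
\end{proof}

\subsection{Preliminaries: the split situation}

Assume that $T^2$ acts on $M'$ with two weights $\alpha,\beta$ at $F$ that form a basis. Order them so that their multiplicities satisfy $a\le b$, and assume that $f=\dim F\ge4$ is even. Let $F_\alpha$ and $F_\beta$ be the fixed point components of the circles $\ker\alpha$ and $\ker\beta$ that contain $F$. Then
\[
\dim F_\alpha=f+2a,\qquad \dim F_\beta=f+2b,\qquad \dim M'=f+2a+2b .
\]
Write $S=\ker\beta$, and let $t$ be a generator of $H^2(BS;\Z)$.

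Let $\Nu$ be the normal bundle of $F_\alpha$ in $M'$. The circle $\ker\alpha$ acts freely on its unit vectors over $F$, and hence over all of $F_\alpha$. We regard this action as scalar multiplication for a complex structure on $\Nu$. The circle $S$ acts on $F_\alpha$ and complex linearly on $\Nu$. It acts trivially on $\Nu|_F$, which is the weight bundle of $\beta$.

\begin{lemma}\label{lem:connected}
We have $F_\alpha\cap F_\beta=F$. With coefficients in any field, the restriction $H^i_S(F_\alpha)\to H^i_S(F)$ is bijective for $i<f$ and injective for $i=f$.
\end{lemma}

\begin{proof}
By the Connectedness Lemma, $F_\alpha\cap F_\beta\into F_\alpha$ is $f$-connected. The intersection is therefore connected. It is fixed by $T^2$ and contains $F$, so it equals $F$. Comparing the homotopy sequences of the two Borel fibrations over $BS$, we see that the inclusion of Borel constructions is $f$-connected as well.
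\end{proof}

The next lemma is the form in which Frankel's theorem is used in \cite{NW}.

\begin{lemma}\label{lem:frankel}
If $S$ fixes a point $q\in F_\alpha$ and acts trivially on $\Nu_q$, then $q\in F$.
\end{lemma}

\begin{proof}
The component $N$ of $(M')^S$ through $q$ has dimension at least $2b$. Hence
\[
\dim N+\dim F_\beta\ge f+4b\ge\dim M',
\]
and $N$ meets $F_\beta$. Both are components of $(M')^S$, so $N=F_\beta$ and $q\in F_\alpha\cap F_\beta=F$.
\end{proof}

\subsection{Proof of the sphere theorem}

In this subsection we assume that $p_1(\Nu|_F)=0$ in $H^4(F;\Q)$.

\begin{lemma}\label{lem:unique}
The fixed point set of $S$ in $F_\alpha$ is $F$.
\end{lemma}

\begin{proof}
Since $S$ acts trivially on $\Nu|_F$, the equivariant class $p_1^S(\Nu)\in H^4_S(F_\alpha;\Q)$ restricts on $F$ to $p_1(\Nu|_F)\otimes1=0$. As $f\ge4$, Lemma \ref{lem:connected} gives $p_1^S(\Nu)=0$.

Let $q\in F_\alpha$ be fixed by $S$, and let $k_1,\dots,k_b\in\Z$ be the weights of $S$ on $\Nu_q$. Restricting to $q$ yields
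\[
0=p_1^S(\Nu)|_q=(k_1^2+\dots+k_b^2)\,t^2 .
\]
All $k_i$ vanish, and $q\in F$ by Lemma \ref{lem:frankel}.
\end{proof}

\begin{lemma}\label{lem:free}
The circle $S$ acts freely on $F_\alpha\setminus F$.
\end{lemma}

\begin{proof}
Let $\Z_p\subset S$ have prime order, and let $N$ be a component of its fixed point set in $F_\alpha$. Then $N$ is totally geodesic, invariant under $S$, and of even dimension. By Berger's theorem it contains a fixed point $q$ of $S$, and $q\in F$ by Lemma \ref{lem:unique}.

Because $\alpha,\beta$ is a basis, $S$ acts with all weights $\pm1$ on the normal space of $F$ in $F_\alpha$. So $\Z_p$ fixes no nonzero normal vector at $q$, which means that $N=F$.
\end{proof}

\begin{lemma}\label{lem:nolift}
Let $p$ be a prime and let $[F]$ generate $H^f(F;\Z_p)$. The class $[F]\otimes1$ is not in the image of $H^f_S(F_\alpha;\Z_p)\to H^f_S(F;\Z_p)$.
\end{lemma}

\begin{proof}
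Let $W$ be the complement of an invariant open tubular neighbourhood of $F$ in $F_\alpha$. By Lemma \ref{lem:free}, the quotient $Q=W/S$ is a compact oriented manifold and $H^*_S(W)=H^*(Q)$. Its boundary is the projectivized normal bundle $\pi\colon\partial Q\to F$, with fibre $\cp^{a-1}$. Up to sign, $t$ restricts to the hyperplane class on each fibre.

Suppose that $z$ restricts to $[F]\otimes1$. Then $z\,t^{a-1}$ defines a class on $Q$ whose restriction to $\partial Q$ is $\pi^*[F]\cdot t^{a-1}$. This restriction evaluates nontrivially on the fundamental class of $\partial Q$. That is impossible, because $\partial Q$ is null-homologous in $Q$.
\end{proof}

\begin{cor}
Theorem \ref{main:t2} holds.
\end{cor}

\begin{proof}
Suppose $0\ne x\in H^i(F;\Z_p)$ for a prime $p$ and some $0<i<f$. Poincar\'e duality provides $y\in H^{f-i}(F;\Z_p)$ with $xy=[F]$. By Lemma \ref{lem:connected}, both $x\otimes1$ and $y\otimes1$ extend to $H^*_S(F_\alpha;\Z_p)$. The product of the extensions contradicts Lemma \ref{lem:nolift}.

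Thus $F$ is a homology sphere modulo every prime, and hence over $\Z$. It is oriented, even-dimensional and positively curved, so it is simply connected by Synge's theorem. Therefore $F$ is a homotopy sphere, and it is homeomorphic to a sphere by the theorems of Smale \cite{Sm} and Freedman \cite{Fre}.
\end{proof}

\begin{cor}
Theorem \ref{main:sphere} holds.
\end{cor}

\begin{proof}
Let $F$ be a fixed point component that is a rational sphere of dimension $f$. It is simply connected by Synge's theorem. If $f\le4$, its homology is then torsion free, so $F$ is a homotopy sphere and we conclude as above. If $f\ge6$, then $H^4(F;\Q)=0$, so Theorem \ref{main:t2} applies after Reduction $\Delta$.
\end{proof}

\subsection{Exceptional components}

Suppose that $M$ contains an exceptional component. We show that some fixed point component is two-dimensional.

Consider those fixed point components of finite subgroups of $T^3$ that contain an exceptional component and on which $T^3$ acts with finite kernel. The manifold $M$ is one of them. Replace $M$ by one of least dimension, and divide $T^3$ by the kernel. The new manifold is orientable and even-dimensional, and its fixed point components are among the original ones.

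\begin{lemma}\label{lem:unimodular}
At an exceptional component, any two linearly independent weights are part of a basis of the weight lattice.
\end{lemma}

\begin{proof}
The action is effective, so there is a third weight independent of the given two. If the three do not form a basis, their common kernel is a nontrivial finite group. Its fixed point component has smaller dimension than $M$, contains the exceptional component, and carries an action of $T^3$ with finite kernel. This contradicts minimality.
\end{proof}

Now fix an exceptional component $F$, so that $f\ge6$, and apply Reduction $\Delta$. We use rational coefficients. Let $u$ generate $H^2(F)$, and let $\bar u\in H^2_S(F_\alpha)$ be the extension of $u\otimes1$. Since $u^2=0$, Lemma \ref{lem:connected} gives $\bar u^2=0$.

\begin{lemma}\label{lem:second}
There is a fixed point component $C\ne F$ in $F_\alpha$ with $\bar u|_C\neq0$. It is two-dimensional or exceptional.
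\end{lemma}

\begin{proof}
Write $[F]=uy$ and extend $y\otimes1$ to $\bar y\in H^{f-2}_S(F_\alpha)$. The equivariant integral of $\bar u\bar y$ over $F_\alpha$ vanishes for degree reasons. In the Atiyah--Bott localization formula \cite{AB} for this integral, $F$ contributes $\pm t^{-a}$. So $\bar u\bar y$, and hence $\bar u$, is nonzero on some other component $C$ of the fixed point set of $S$ in $F_\alpha$. This $C$ is a fixed point component of $T^3$ in $M$.

The class $\bar u|_C\in H^2(C)\oplus\Q t$ has square zero, so it lies in $H^2(C)$. Among the rings in the theorem of Nienhaus and Wulle, only those of $S^2$ and $S^2\times\hp^k$ contain a nonzero class of degree two with square zero.
\end{proof}

\begin{cor}
Theorem \ref{main:exceptional} holds.
\end{cor}

\begin{proof}
Let $C$ be as in Lemma \ref{lem:second} and choose $q\in C$. The weights of $T^2$ on $\Nu_q$ have the form $\beta+k_i\alpha$ with $k_i\in\Z$, because $\ker\alpha$ acts on $\Nu$ by scalars. The $k_i$ are the weights of $S$ on $\Nu_q$.

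We have $c_1(\Nu|_F)=cu$ for some $c\in\Q$, and hence $c_1^S(\Nu)=c\bar u$ by Lemma \ref{lem:connected}. Since $\bar u|_q=0$, this gives $\sum k_i=0$.

If $C$ were exceptional, Lemma \ref{lem:unimodular} would imply $|k_i-k_j|\le1$ for all $i,j$. Integers with this property and with sum zero all vanish. Lemma \ref{lem:frankel} would then give $q\in F$, a contradiction. Hence $C$ is two-dimensional.
\end{proof}

\section{Orbifolds}

Let $\OO$ be a closed connected effective orbifold of dimension $n$ with positive curvature, and let $T=T^3$ act effectively by isometries. Write $\OO=P/G$, where $P$ is the orthonormal frame bundle and $G=\mathrm O(n)$. Then $P$ is a closed manifold with an action of $G\times T$, and $G$ acts with finite isotropy groups.

Let $L_p\subset G\times T$ be the isotropy group of a frame $p$. The frame and the Levi-Civita connection identify $T_pP$ with $\mathfrak g\oplus\R^n$. The group $L_p$ acts on this space through its projection to $G$, by the adjoint and the standard representation. This projection is injective, because an isometry fixing a frame is the identity. So $L_p$ acts faithfully on $\R^n$. Via the exponential map, it acts by isometries on an orbifold chart $U\subset\R^n$.

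For a closed subgroup $A\subset G\times T$, let $Z(A)$ be its centralizer in $G$, and put
\[
\OO^A=P^A/Z(A).
\]
For $p\in P^A$ we have $T_pP^A=\mathfrak z(A)\oplus(\R^n)^A$. Hence $\OO^A$ is a closed, possibly ineffective and disconnected orbifold, with the totally geodesic submanifold $U^A\subset U$ as a chart at $[p]$. In particular its components are positively curved, and $T$ acts on them by isometries.

In this notation,
\begin{equation}\label{eq:sectors}
\Lambda_m\OO=\bigsqcup_{[\gamma]}\OO^{\langle\gamma\rangle}.
\end{equation}
Here $[\gamma]$ runs through the finitely many conjugacy classes of commuting $m$-tuples in $G$ that have a common fixed point in $P$.

\begin{lemma}\label{lem:component}
Let $H\subset G\times T$ be a finite abelian group and let $p\in P^H$. The point $[p]\in|\OO^H|$ is fixed by $T$ if and only if $L_p$ projects onto $T$. In that case the identity component $R$ of $L_p$ is a $3$-torus that is central in $L_p$. Moreover, the fixed point component of $T$ in $|\OO^H|$ through $[p]$ is homeomorphic to the component of $|\OO^{HR}|$ through $[p]$.
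\end{lemma}

\begin{proof}
If $[p]$ is fixed, then $L_p\to T$ is clearly onto. Suppose conversely that it is onto. Its kernel is finite, so $R\to T$ is a finite covering and $R$ is a $3$-torus. An element of $G\times T$ that normalizes $R$ induces an automorphism of $R$ covering the identity of $T$, and therefore centralizes $R$. In particular $R$ is central in $L_p$. Since $H\subset L_p$, we get $R\subset Z(H)\times T$, so $[p]$ is fixed.

By what we have just shown, the natural map $\iota\colon|\OO^{HR}|\to|\OO^H|$ takes values in the fixed point set of $T$. We check that it is injective. Suppose that $q$ and $zq$ lie in $P^{HR}$, with $z\in Z(H)$. For dimension reasons, $R$ is the identity component of both $L_q$ and $L_{zq}=zL_qz^{-1}$. So $z$ normalizes $R$, hence centralizes it, and $z\in Z(HR)$.

The image of $\iota$ is compact. It is also open in the fixed point set. Indeed, for $q\in P^{HR}$, a neighbourhood of $[q]$ in $|\OO^H|$ is the quotient of $U^H$ by a finite group, and the action of $T$ on it is induced by the action of $R$ on $U^H$. As $R$ is connected, the fixed points in this neighbourhood are exactly the images of the points of $U^{HR}$. Thus $\iota$ is a homeomorphism onto a union of fixed point components.
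\end{proof}

The component in Lemma \ref{lem:component} depends only on the group $HR$. We may therefore replace $H$ by a more convenient finite subgroup of $HR$.

\begin{lemma}\label{lem:twist}
Let $E$ be a fixed point component of $T$ in $|\OO^H|$. There is a closed connected positively curved orbifold $N$, with an isometric $T$-action whose kernel is finite, such that $E$ is homeomorphic to a fixed point component in $|N|$.
\end{lemma}

\begin{proof}
Choose $[p]\in E$, let $R$ be as in Lemma \ref{lem:component}, and put $A=HR$. This is a compact abelian group of dimension three, so $\R^n\otimes\C$ is a sum of characters of $A$. Since $R$ acts faithfully, three of these characters $\chi_1,\chi_2,\chi_3$ have linearly independent restrictions to $R$. The homomorphism
\[
(\chi_1,\chi_2,\chi_3)\colon A\to(S^1)^3
\]
is then already surjective on $R$. Its kernel $H'$ is therefore finite and satisfies $H'R=A$.

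Let $N$ be the component of $\OO^{H'}$ through $[p]$. Apply Lemma \ref{lem:component} to $H$ and to $H'$. It shows that $E$ and the fixed point component of $[p]$ in $|N|$ are both homeomorphic to the component of $[p]$ in $|\OO^A|$.

The complexification of $(\R^n)^{H'}$ contains $\chi_1,\chi_2,\chi_3$. So $R$ acts with finite kernel on the chart $U^{H'}$, and $T$ acts with finite kernel on $|N|$.
\end{proof}

\begin{cor}
Theorem \ref{main:sectors} and Corollary \ref{main:stringy} hold.
\end{cor}

\begin{proof}
Let $E$ be a fixed point component in $|\Lambda_m\OO|$. By \eqref{eq:sectors} and Lemma \ref{lem:twist}, we may regard $E$ as a fixed point component in $|N|$. Replacing $N$ by the associated effective orbifold changes neither $|N|$ nor the curvature.

Let $\tilde N=N$ if $N$ is orientable, and let $\tilde N$ be the orientation cover otherwise. The action lifts to $\tilde N$. Since $T$ is connected, its fixed point set in $|\tilde N|$ is the preimage of the one in $|N|$. So $E$ is the quotient of a fixed point component $\tilde E\subset|\tilde N|$ by a group of order at most two, and $H^*(E;\Q)$ embeds into $H^*(\tilde E;\Q)$. After dividing $T$ by its finite kernel, the theorem of Nienhaus and Wulle applies to $\tilde E$. This proves the first claim of Theorem \ref{main:sectors}.

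In each of the listed rings the odd-degree part has dimension at most one. Since $b_0(E)=1$, it follows that $\chi(E)\ge0$. The underlying space of a sector is a finite $T$-CW complex, so its Euler characteristic equals that of its fixed point set, and is non-negative.

Finally, the trivial tuple in \eqref{eq:sectors} contributes the sector $\OO$ itself. Hence $\chi_m(\OO)\ge\chi(|\OO|)$. In even dimensions the right hand side is positive by the orbifold version of Hopf's conjecture with $T^3$-symmetry proved in \cite{NW}.
\end{proof}

\begin{remark}
The Euler--Satake characteristic also localizes to the fixed point set. However, it weights each stratum by the inverse order of its local group, so it is not determined by the cohomology of the underlying spaces. Theorem \ref{main:sectors} does not control its sign.
\end{remark}

\end{document}
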